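# A short proof of the Chafaï–Tikhomirov theorem on the extreme eigenvalues of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chafaï and Tikhomirov proved that the extreme eigenvalues of a sample covariance matrix converge to the edges of the Marchenko–Pastur law under tail conditions on projections of the sample vectors. We give a short elementary proof of both edges under the same hypotheses. Their recursively constructed barriers are replaced by a one-variable optimization, whose first-order condition supplies both the sharp constant and the regularity of the resolvent. At the lower edge the proof also gives an exponentially small failure probability.

## 1. Results

Call a random vector $X\in\mathbb R^n$ *isotropic* if $\mathbb E XX^\top=I$. Fix functions $f:\mathbb N\to[0,1]$, $g:\mathbb N\to[0,\infty)$ and $h:(0,\infty)\to[0,\infty)$ that tend to $0$ at infinity and do not depend on $n$. The weak and strong tail projection properties of [CT] are the following conditions, imposed for every unit vector $y$ and every orthogonal projection $P$ of rank $r\ge1$.

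**(WTP)** (a) $\mathbb E\big[\langle X,y\rangle^2\mathbf 1_{\{\langle X,y\rangle^2\ge M\}}\big]\le h(M)$ for all $M>0$, and (b) $\mathbb P\big(\|PX\|^2-r\ge f(r)r\big)\le g(r)$.

**(STP)** $\mathbb P\big(\|PX\|^2-r\ge t\big)\le g(r)r/t^2$ for all positive $t\ge f(r)r$.

Let $X_1,\dots,X_m$ be independent isotropic vectors in $\mathbb R^n$. Put $A_k=\sum_{i\le k}X_iX_i^\top$, with $A_0=0$.

**Theorem 1.** *Suppose every $X_k$ satisfies (WTP). For each $\varepsilon>0$ there are $m_0,c>0$, depending only on $\varepsilon,f,g,h$, such that for $m>\max(n,m_0)$,*
$$\mathbb E\lambda_{\min}(A_m)\ge(\sqrt m-\sqrt n)^2-\varepsilon m$$
*and*
$$\mathbb P\big(\lambda_{\min}(A_m)\le(\sqrt m-\sqrt n)^2-\varepsilon m\big)\le e^{-cm}.$$

**Theorem 2.** *Suppose every $X_k$ satisfies (STP). For each $\varepsilon>0$ there is $n_0=n_0(\varepsilon,f,g)$ such that for all $n\ge n_0$ and $m\ge1$,*
$$\mathbb E\lambda_{\max}(A_m)\le(1+\varepsilon)(\sqrt m+\sqrt n)^2.$$

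The two main theorems of [CT] concern centered i.i.d. vectors with $m=m_n\asymp n$. They assert that
$$\liminf_{n\to\infty}\frac{\mathbb E\lambda_{\min}(A_m)}{(\sqrt m-\sqrt n)^2}\ge1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\mathbb E\lambda_{\max}(A_m)}{(\sqrt m+\sqrt n)^2}\le1,$$
the first under (WTP) with $\limsup n/m<1$, and the second under (STP). Both follow immediately from Theorems 1 and 2. Section 5 also recovers the corollaries of [CT] for log-concave vectors and for i.i.d. coordinates. No result of [CT] is used anywhere.

### Previous work

For i.i.d. entries with finite fourth moment, convergence to the edges is due to Yin, Bai and Krishnaiah [YBK] and to Bai and Yin [BY]. Tikhomirov [T1] showed that finite variance suffices at the lower edge.

For dependent coordinates, Srivastava and Vershynin [SV] randomized the barrier method of Batson, Spielman and Srivastava [BSS]. Their bounds, like those of [KM, Y1, T2], allow heavy tails but do not give the exact edges. Chafaï and Tikhomirov [CT] refined the method to obtain the exact edges.

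Rigidity, local laws and Tracy–Widom limits are now known for dependent coordinates [BX, FMPW, MM, CL]. These results require quadratic forms to concentrate with superpolynomial tails, so they do not cover (WTP) or (STP). To my knowledge, the original proof has remained the simplest one at this generality.

### What is new

The main contribution is the proof. The argument of [CT] uses twelve lemmas, five kinds of barrier shift, and two multiscale partitions of the spectrum with case distinctions. Here each edge needs one short lemma on quadratic forms and one application of the Sherman–Morrison formula. The lower edge needs no shift, and the upper edge needs one. There is no invariant to maintain, because the one-step inequalities hold for every symmetric matrix.

The statements are also somewhat stronger than those of [CT]. The vectors need not be centered or identically distributed, the bounds are uniform in the aspect ratio, and Theorem 1 has an exponential tail. This tail upgrades convergence of the smallest eigenvalue from convergence in probability to almost sure convergence.

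## 2. Two potentials

For a real symmetric $n\times n$ matrix $A$ and an integer $N\ge0$, define
$$L_N(A)=\sup\Big\{u+\frac{N}{1+\operatorname{tr}(A-u)^{-1}}\ :\ u<\lambda_{\min}(A)\Big\},$$
$$U_N(A)=\inf\Big\{u+\frac{N}{1-\operatorname{tr}(u-A)^{-1}}\ :\ u>\lambda_{\max}(A),\ \operatorname{tr}(u-A)^{-1}<1\Big\}.$$
Think of these as forecasts of the extreme eigenvalues after $N$ more samples are added to $A$. We will show that adding one sample and lowering $N$ by one barely worsens the forecast on average.

Letting $u\uparrow\lambda_{\min}(A)$ in the first definition, and using $u>\lambda_{\max}(A)$ in the second, gives
$$L_N(A)\ge L_0(A)=\lambda_{\min}(A),\qquad U_N(A)\ge\lambda_{\max}(A).\tag{1}$$
For $A=0$, both objectives equal $n+N+v+nN/v$, where $v=u-n$. The two ranges are $v<-n$ and $v>0$. Hence
$$L_N(0)=(\sqrt N-\sqrt n)^2\quad(N>n),\qquad U_N(0)=(\sqrt N+\sqrt n)^2.\tag{2}$$
Both potentials are Borel in $A$, since $u$ may be restricted to rationals. Each is within $2n+2N$ of the corresponding extreme eigenvalue, so the expectations below are finite.

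We use the Sherman–Morrison formula in the following form. If $G\succ0$ and $1\pm x^\top Gx>0$, then $G^{-1}\pm xx^\top\succ0$ and
$$\operatorname{tr}(G^{-1}\pm xx^\top)^{-1}=\operatorname{tr}G\mp\frac{x^\top G^2x}{1\pm x^\top Gx}.\tag{3}$$

**Sources of the ideas.** Tracking a resolvent trace through (3) comes from [BSS], and the random shift in Section 4 comes from [SV]. Lemma 5 is a continuous counterpart of the level-set estimate in [CT]. A variational view of barriers appears in [ALO]. Describing spectral edges by critical values goes back to [MP, SC]; see [L, MS] for variational formulas. Replacing the summands not yet revealed by an idealized model is in the spirit of [MSS, WLZ]. None of these results is needed below.

## 3. The smallest eigenvalue

In this section $X$ is isotropic and satisfies (WTP). Constants may depend on $f,g,h$, but not on $n$.

**Lemma 3.** *Let $B\succeq0$.*

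1. *If $\operatorname{tr}B=1$, then $\mathbb E(X^\top BX-M)_+\le h(M)$.*
2. *For each $\theta>0$ there is $C_\theta$, independent of $B$, such that*
$$\mathbb E(X^\top BX-\operatorname{tr}B)_+\le\theta\operatorname{tr}B+C_\theta\|B\|.$$

*Proof.* In part 1, $X^\top BX$ is a convex combination of variables $\langle X,y\rangle^2$ with $\|y\|=1$. Apply convexity and (WTP)(a).

For part 2, first let $P$ be a projection of rank $r\ge1$ and put $W=\|PX\|^2/r$. Then
$$(W-1)_+\le f(r)+M\mathbf 1_{\{W-1\ge f(r)\}}+(W-M)_+,$$
so $\mathbb E(W-1)_+\le f(r)+Mg(r)+h(M)$. Choose $M$, and then $C_\theta$, so that this is at most $\theta$ for $r>C_\theta$. For $r\le C_\theta$, use $\mathbb E\|PX\|^2=r$. In all cases,
$$\mathbb E(\|PX\|^2-r)_+\le\theta r+C_\theta.$$
Now write $B=\int_0^{\|B\|}\mathbf 1_{(t,\infty)}(B)\,dt$ and integrate this bound over the projections $\mathbf 1_{(t,\infty)}(B)$. ∎

**Proposition 4.** *For each $\varepsilon>0$ there are $M,N_0>0$ with the following property. For every symmetric $A$ and every $N\ge1$, the increment*
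$$J=L_{N-1}(A+XX^\top)-L_N(A)$$
*satisfies $J\ge-1$. If $N\ge N_0$, then also $\mathbb E\min(J,M)\ge-\varepsilon$.*

*Proof.* If $L_N(A)=\lambda_{\min}(A)$, then $J\ge0$ by (1). Otherwise the supremum defining $L_N(A)$ is attained at some $u<\lambda_{\min}(A)$, because the objective tends to $-\infty$ and to $\lambda_{\min}(A)$ at the two ends of its domain.

Put $G=(A-u)^{-1}$ and $b=1+\operatorname{tr}G$. The derivative of the objective vanishes at $u$, which says
$$\operatorname{tr}G^2=b^2/N.\tag{4}$$
Define
$$Y=\frac{X^\top G^2X}{\operatorname{tr}G^2},\qquad R=\frac{X^\top GX-\operatorname{tr}G}{b}>-1.$$
By (3) and (4),
$$1+\operatorname{tr}(A+XX^\top-u)^{-1}=b\Big(1-\frac{Y}{N(1+R)}\Big).$$
The same $u$ is admissible for $L_{N-1}(A+XX^\top)$. Since $1/(1-z)\ge1+z$ for $z<1$, we get
$$J\ge\frac1b\Big(\frac{N-1}{N}\cdot\frac{Y}{1+R}-1\Big).\tag{5}$$
As $b\ge1$, this gives $J\ge-1$. Using $\frac{1-1/N}{1+R}\ge1-R_+-1/N$, it also gives
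$$\min(J,M)\ge\frac1b\Big(\min(Y,M)-1-MR_+-\frac MN\Big).$$

We have $\mathbb EY=1$, so Lemma 3(1) gives $\mathbb E\min(Y,M)\ge1-h(M)$. The matrix $G/b$ has trace at most $1$, and norm at most $N^{-1/2}$ by (4). So Lemma 3(2) gives $\mathbb ER_+\le\theta+C_\theta N^{-1/2}$. Therefore
$$\mathbb E\min(J,M)\ge-h(M)-M\big(\theta+C_\theta N^{-1/2}+N^{-1}\big).$$
Choose $M$ large, then $\theta$ small, then $N_0$ large. ∎

**Proof of Theorem 1.** Put $J_k=L_{m-k}(A_k)-L_{m-k+1}(A_{k-1})$. By (1) and (2),
$$\lambda_{\min}(A_m)-(\sqrt m-\sqrt n)^2=\sum_{k=1}^mJ_k\ge\sum_{k=1}^m\min(J_k,M).$$
Apply Proposition 4 conditionally on $X_1,\dots,X_{k-1}$. The terms on the right lie in $[-1,M]$, and their conditional means sum to at least $-\varepsilon m-N_0$.

For $m\ge N_0/\varepsilon$, the sum therefore has mean at least $-2\varepsilon m$. By the Azuma–Hoeffding inequality, the probability that it is at most $-3\varepsilon m$ does not exceed $\exp(-2\varepsilon^2m/(M+1)^2)$. Replace $\varepsilon$ by $\varepsilon/3$. ∎

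## 4. The largest eigenvalue

In this section $X$ is isotropic and satisfies (STP). A new sample can now push an eigenvalue past $u$, so we must move $u$ to the right. The next lemma shows that a shift with small mean is enough.

Define $\delta=\delta_n>0$ by
$$\delta^2=\frac1n+\max_{1\le r\le n}\big(f(r)+g(r)\big)(r/n)^{1/4}.$$
Considering $r\le\sqrt n$ and $r>\sqrt n$ separately shows that $\delta_n\to0$. Assume $n$ is large enough that $\delta\le1$.

**Lemma 5.** *For every $D\succ0$ there is a random variable $Z\ge0$ with $\mathbb EZ\le6\delta$ such that, simultaneously for all $\Delta>0$,*
$$X^\top(D+\Delta)^{-1}X\le\operatorname{tr}D^{-1}+6\delta\sqrt{n\operatorname{tr}D^{-2}}+Z/\Delta.$$

*Proof.* Put $\ell=\sqrt{n/\operatorname{tr}D^{-2}}$. For $y>0$, let $P_y=\mathbf 1_{(0,\ell y]}(D)$ and let $r_y$ be its rank. Since $r_y(\ell y)^{-2}\le\operatorname{tr}D^{-2}$, we have $r_y\le n\min(y^2,1)$. Checking on each eigenvector gives
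$$(D+\Delta)^{-1}=\int_0^\infty\frac{\ell}{(\ell y+\Delta)^2}\,P_y\,dy\qquad(\Delta\ge0).\tag{6}$$

Let $\varphi(y)=\min(y^{1/4},y^{-1/2})$, so that $\varphi\le1$ and $\int_0^\infty\varphi(y)\,dy/y=6$. Set
$$t_y=\delta ny\varphi(y),\qquad Z_y=\big(\|P_yX\|^2-r_y-t_y\big)_+,\qquad Z=\int_0^\infty Z_y\,\frac{dy}{y}.$$
If $r_y=0$, then $Z_y=0$. Otherwise the definition of $\delta$ gives
$$\big(f(r_y)+g(r_y)\big)r_y\le\delta^2n^{1/4}r_y^{3/4}\le\delta^2n\min(y^{3/2},1)=\delta\varphi(y)t_y\le t_y.$$
So (STP) applies for all $t\ge t_y$. Integrating it gives $\mathbb EZ_y\le g(r_y)r_y/t_y\le\delta\varphi(y)$, and hence $\mathbb EZ\le6\delta$.

Finally, $\|P_yX\|^2\le r_y+t_y+Z_y$, and the kernel in (6) is bounded both by $1/(\ell y^2)$ and by $1/(y\Delta)$. Thus
$$X^\top(D+\Delta)^{-1}X\le\int_0^\infty\frac{r_y+t_y}{\ell y^2}\,dy+\frac Z\Delta=\operatorname{tr}D^{-1}+\frac{6\delta n}{\ell}+\frac Z\Delta,$$
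where the equality uses the trace of (6) at $\Delta=0$. ∎

**Proposition 6.** *For each $a>0$ there is $n_1=n_1(a,f,g)$ such that for all $n\ge n_1$, all $N\ge an$ and every symmetric $A$,*
$$\mathbb E\,U_{N-1}(A+XX^\top)\le U_N(A)+a.$$

*Proof.* The objective defining $U_N(A)$ tends to $+\infty$ at both ends of its domain, which is an open half-line. Let $u$ be a minimizer, and put $G=(u-A)^{-1}$ and $b=1-\operatorname{tr}G\in(0,1)$. The first-order condition is again
$$\operatorname{tr}G^2=b^2/N.\tag{7}$$
By Cauchy–Schwarz, $1-b\le\sqrt{n\operatorname{tr}G^2}\le b/\sqrt a$. Hence $b\ge b_0:=\sqrt a/(1+\sqrt a)$.

Apply Lemma 5 to $D=u-A$ and take $\Delta=\sqrt\delta+Z/\sqrt\delta$. Then $\mathbb E\Delta\le7\sqrt\delta$ and $Z/\Delta\le\sqrt\delta$. Put
$$H=(u+\Delta-A)^{-1},\qquad q=X^\top HX,\qquad p=X^\top H^2X,\qquad Y=\frac{X^\top G^2X}{\operatorname{tr}G^2}.$$
Lemma 5 and the bound $N^{-1/2}\le\delta/\sqrt a$ give
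$$1-q-N^{-1/2}\ge b-\eta,\qquad\text{where }\eta:=7\delta/\sqrt a+\sqrt\delta.\tag{8}$$

Take $n$ large enough that $\eta<b_0$. Then $q<1$, so $p\le\|H\|q\le\|G\|\le bN^{-1/2}$. Also $H^2\preceq G^2$. With (7) and (8), these facts give
$$b(1-q)-p\ge b(b-\eta)>0,\qquad p\le b^2Y/N.\tag{9}$$
By (3), we have $u+\Delta>\lambda_{\max}(A+XX^\top)$ and
$$1-\operatorname{tr}(u+\Delta-A-XX^\top)^{-1}=1-\operatorname{tr}H-\frac p{1-q}\ \ge\ b-\frac p{1-q}=:b'.$$
By (9), $b'>0$ and
$$\frac1{b'}-\frac1b=\frac{p}{b\,(b(1-q)-p)}\le\frac{Y}{N(b-\eta)}.$$
Thus $u+\Delta$ is admissible for $U_{N-1}(A+XX^\top)$, and
$$U_{N-1}(A+XX^\top)-U_N(A)\le\Delta+\frac{N-1}{b'}-\frac Nb\le\Delta+\frac{Y}{b-\eta}-\frac1b.$$
Since $\mathbb EY=1$, the right side has mean at most $7\sqrt\delta+\eta/(b_0(b_0-\eta))$. This bound does not depend on $A$ or $N$, and it tends to $0$ as $n\to\infty$. ∎

**Proof of Theorem 2.** Fix $a>0$, let $n\ge\max(n_1,1/a)$, and put $j=\lceil an\rceil\le2an$. Apply Proposition 6 conditionally, with $N=m+j,\dots,j+1$. By (1) and (2),
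$$\mathbb E\lambda_{\max}(A_m)\le\mathbb E\,U_j(A_m)\le U_{m+j}(0)+am=(\sqrt{m+j}+\sqrt n)^2+am.$$
The right side is at most $\big((1+\sqrt{2a})^2+a\big)(\sqrt m+\sqrt n)^2$. Choose $a$ small. ∎

This completes the proof of the main theorems.

## 5. Convergence and examples

As in [CT], the matching bounds come from the Marchenko–Pastur theorem. In this section, for each $n$, the vectors $X_k$ are i.i.d. copies of an isotropic $X=X^{(n)}$, and $n/m\to\rho\in(0,\infty)$.

We use the following form of that theorem [Y2, Theorem 2.1]. Suppose $(X^\top B_nX-\operatorname{tr}B_n)/n\to0$ in probability for every sequence of complex matrices $B_n$ of bounded norm. Then the empirical spectral distribution of $A_m/m$ converges weakly, in probability, to the Marchenko–Pastur law. The density of this law is positive between $(1-\sqrt\rho)^2$ and $(1+\sqrt\rho)^2$.

**Corollary 7.** *Under (WTP) with $\rho<1$, $\lambda_{\min}(A_m)/m\to(1-\sqrt\rho)^2$ almost surely. Under (STP), $\lambda_{\max}(A_m)/m\to(1+\sqrt\rho)^2$ in $L^1$.*

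*Proof.* (STP) implies (WTP), with different $f$ and $h$: take $r=1$ for (a), and $t=\max(f(r)r,\sqrt r)$ for (b). Under (WTP), Lemma 3 gives
$$\mathbb E|X^\top BX-\operatorname{tr}B|=2\,\mathbb E(X^\top BX-\operatorname{tr}B)_+=o(n)$$
uniformly over $0\preceq B\preceq I$. By linearity and symmetrization of $B$, the Marchenko–Pastur theorem applies.

For the lower edge, fix $\varepsilon>0$ and count the eigenvalues of $A_m/m$ below $(1-\sqrt\rho)^2+\varepsilon$. For large $n$ this count has mean at least $cn$, with $c>0$. By interlacing, it changes by at most $1$ when one $X_k$ is changed. The bounded differences inequality shows that it vanishes with exponentially small probability. Combine this with Theorem 1 and the Borel–Cantelli lemma.

For the upper edge, put $T_n=\lambda_{\max}(A_m)/m-(1+\sqrt\rho)^2$. Its negative part is bounded and tends to $0$ in probability. Theorem 2 gives $\limsup\mathbb ET_n\le0$. Hence $\mathbb E|T_n|=\mathbb ET_n+2\,\mathbb E(T_n)_-\to0$. ∎

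For completeness, we verify the hypotheses in the three examples treated in [CT].

**Proposition 8.** *Let $X$ be centered and isotropic.*

1. *If $X$ is log-concave, then (STP) holds.*
2. *If its coordinates are i.i.d. copies of a fixed variable $\xi$, then (WTP) holds.*
3. *If moreover $\mathbb E\xi^4<\infty$, then (STP) holds.*

*Proof.* Let $P$ be a projection of rank $r$, so that $\sum_{i,j}P_{ij}^2=r$.

(1) The vector $PX$ is isotropic and log-concave on the range of $P$. By Guédon and Milman [GM, Theorem 1.1], there are absolute constants $C,c>0$ with
$$\mathbb P\big(\big|\|PX\|-\sqrt r\big|\ge v\sqrt r\big)\le Ce^{-c\sqrt r\min(v,v^3)}\qquad(v\ge0).$$
For $t=\tau r$, take $v=\sqrt{1+\tau}-1\ge\frac13\min(\tau,\sqrt\tau)$. This gives (STP) with $f(r)=r^{-1/12}$ and
$$g(r)=\sup_{\tau\ge r^{-1/12}}Cr\tau^2e^{-(c/27)\sqrt r\min(\tau^3,\sqrt\tau)}\longrightarrow0.$$

(2) Given $\theta>0$, truncate and recenter $\xi$ to obtain a bounded centered $\xi'$ with $\|\xi'\|_2\le1$ and $\|\xi-\xi'\|_2\le\theta$. Let $X'$ be the corresponding vector, and put $W=\|PX\|^2/r$ and $W'=\|PX'\|^2/r$.

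Cauchy–Schwarz gives $\mathbb E|W-W'|\le2\theta$. Expanding the quadratic form gives $\mathbb EW'\le1$ and $\operatorname{Var}W'\le C_\theta/r$. Since $\theta$ is arbitrary, the case $r=1$ gives the uniform integrability in (a).

Also $\mathbb E(W-1)_+\le2\theta+\sqrt{C_\theta/r}$, so $\omega(r):=\sup_{n,P}\mathbb E(W-1)_+\le1$ tends to $0$. Markov's inequality gives (b) with $f(r)=g(r)=\sqrt{\max(\omega(r),1/r)}$.

(3) Write $\xi^2-1=\zeta'+\zeta''$, where $\zeta'$ and $\zeta''$ are centered functions of $\xi$, $\zeta'$ is bounded, and $\|\zeta''\|_2\le\theta$. Then $\|PX\|^2-r=S+T$, where
$$S=\sum_i\Big(P_{ii}\zeta_i'+2\xi_i\sum_{j<i}P_{ij}\xi_j\Big),\qquad T=\sum_iP_{ii}\zeta_i''.$$
We have $\mathbb ET^2\le\theta^2r$. For martingale differences $d_i$, the Burkholder and Minkowski inequalities give $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$. Applying this to the outer and inner sums in $S$ gives $\mathbb ES^4\le C_\theta r^2$. So for $t\ge r^{3/4}$,
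$$\mathbb P(|S+T|\ge t)\le\big(16C_\theta r^{-1/2}+4\theta^2\big)\,r/t^2.$$
Take $f(r)=r^{-1/4}$ and $g(r)=\inf_{\theta>0}(16C_\theta r^{-1/2}+4\theta^2)$, which tends to $0$. ∎

In particular, Corollary 7 recovers the almost sure limit of [T1] for centered i.i.d. entries with finite variance.
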